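\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Dh}{\widehat{\mathcal D}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title[A kernel test for weak-type estimates]{A kernel test and optimal weak-type bounds for radial weighted Bergman projections}
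\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30H20, 47B38; Secondary 42A45, 42B20.}
\keywords{Weighted Bergman projections, weak-type (1,1), two-weight inequality, reproducing kernels, $\widehat{\mathcal D}$-weights.}

\begin{abstract}
Let $\omega$ and $\eta$ be arbitrary radial weights on the unit disk and let $\nu$ be any weight. We prove that the Bergman projection $P_\omega$ maps $L^1_\nu$ to $L^{1,\infty}_\eta$ if and only if it does so on single point masses, and that this test gives the norm up to an absolute constant. No doubling condition is assumed. As an application, we find the optimal constants in the one-weight theorem of Li and Wang. If $\Lambda$ is the doubling constant of the moments of $\omega$, then the weak-type $(1,1)$ norm of $P_\omega$ is $O(\Lambda\log^*\Lambda)$ and its $L^p_\omega$ norm is $O_p(\Lambda^{|1-2/p|})$. Both orders are attained; in particular, the iterated logarithm cannot be removed.
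\end{abstract}

\maketitle

\section{Introduction and main results}

The Bergman projection is the basic singular integral of the theory of Bergman spaces. As for other singular integrals, its weak-type $(1,1)$ estimate is the endpoint from which the $L^p$ bounds follow. For projections induced by radial weights, Li and Wang \cite{LW26} recently completed the qualitative one-weight theory. R\"atty\"a and Wang \cite{RW26} then solved the strong-type problem for an arbitrary pair of radial weights. In this paper we solve the corresponding problem at the endpoint $p=1$, and we determine how the constants in the one-weight theory depend on the weight.

A radial weight is a nonnegative, nonzero $\omega\in L^1([0,1))$, extended to the unit disk $\D$ by $\omega(z)=\omega(|z|)$. With $\dd A$ the normalized area measure, we write
\[
\omega(X)=\int_X\omega\,\dd A,\qquad \widehat\omega(r)=\int_r^1\omega(s)\,\dd s,\qquad \omega_x=\int_0^1s^x\omega(s)\,\dd s .
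\]
We put $L^p_\omega=L^p(\D,\omega\,\dd A)$ and $\|F\|_{L^{1,\infty}_\omega}=\sup_{t>0}t\,\omega(\{|F|>t\})$. The weight that induces the projection is always assumed to satisfy $\widehat\omega>0$ on $[0,1)$. The reproducing kernels of $A^2_\omega=L^2_\omega\cap\Hol(\D)$ are then
\[
B^\omega_\zeta(z)=K_\omega(z\overline\zeta),\qquad K_\omega(z)=\sum_{n=0}^\infty\frac{z^n}{2\omega_{2n+1}},
\]
and the Bergman projection is
\[
P_\omega f(z)=\int_\D f(\zeta)B^\omega_\zeta(z)\,\omega(\zeta)\,\dd A(\zeta),\qquad f\in L^1_\omega .
\]
The class $\Dh$ consists of the radial weights with $\widehat\omega(r)\le C\widehat\omega(\frac{1+r}2)$ for $0\le r<1$.

Dostani\'c \cite{Dos04} asked for which radial weights $P_\omega$ is bounded on $L^p_\omega$, and Pel\'aez and R\"atty\"a \cite{PR21} showed that $\omega\in\Dh$ is sufficient. The full answer is the following.

\begin{theoremA}[Li and Wang {\cite[Theorem 1.1]{LW26}}]
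For a radial weight $\omega$ and $p\in(1,\infty)\setminus\{2\}$, the boundedness of $P_\omega:L^1_\omega\to L^{1,\infty}_\omega$ and the boundedness of $P_\omega:L^p_\omega\to L^p_\omega$ are each equivalent to $\omega\in\Dh$.
\end{theoremA}

The strong-type part has since been extended. For arbitrary radial $\omega,\nu$ and $1<p<\infty$, R\"atty\"a and Wang \cite{RW26} characterized the boundedness of $P_\omega$ on $L^p_\nu$ by a moment condition. Duan, Hong, Wang and Wang \cite{DHWW26} treated nonradial $\nu$ for two-sided doubling $\omega$, again for $p>1$. At $p=1$, weighted estimates go back to B\'ekoll\'e \cite{Bek82} for the standard projections; see \cite{CNSW25} for quantitative bounds and \cite{PRW19} for kernels with an integral representation. These endpoint results, like Theorem~A, rest on pointwise kernel bounds of Calder\'on--Zygmund type. By a theorem of Pennanen, R\"atty\"a, Wang and Wu \cite{PRWW26}, the bound used in \cite{LW26} fails for every $\omega\notin\Dh$.

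Our main result needs no hypothesis on the inducing weight, and it allows different weights on the two sides. By $\|P_\omega\|_{L^1_\nu\to L^{1,\infty}_\eta}$ we mean the least $C\in[0,\infty]$ such that $\|P_\omega f\|_{L^{1,\infty}_\eta}\le C\|f\|_{L^1_\nu}$ for all $f\in L^1_\nu\cap L^1_\omega$. When it is finite, $L^1_\nu\subset L^1_\omega$ holds automatically. Throughout, $\lesssim$ and $\asymp$ involve \emph{absolute} constants unless a subscript says otherwise.

\begin{theorem}\label{thm:main}
Let $\omega$ and $\eta$ be radial weights, and let $\nu\ge0$ be locally integrable on $\D$, not necessarily radial. Then $P_\omega:L^1_\nu\to L^{1,\infty}_\eta$ is bounded if and only if there is a constant $C$ such that
\begin{equation}\label{eq:test}
\omega(\zeta)\,\|B^\omega_\zeta\|_{L^{1,\infty}_\eta}\le C\nu(\zeta)\quad\text{for almost every }\zeta\in\D .
\end{equation}
If $[\omega,\nu,\eta]$ denotes the least such $C$, then
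\[
[\omega,\nu,\eta]\le\|P_\omega\|_{L^1_\nu\to L^{1,\infty}_\eta}\lesssim[\omega,\nu,\eta].
\]
In particular,
\begin{equation}\label{eq:one-weight}
\cN_\omega:=\|P_\omega\|_{L^1_\omega\to L^{1,\infty}_\omega}\asymp\|K_\omega\|_{L^{1,\infty}_\omega}.
\end{equation}
\end{theorem}

\begin{remark}
The substance of the theorem is the inequality
\begin{equation}\label{eq:minkowski}
\Bigl\|\int_\D f(\zeta)B^\omega_\zeta\,\omega(\zeta)\,\dd A(\zeta)\Bigr\|_{L^{1,\infty}_\eta}
\lesssim\int_\D|f(\zeta)|\,\|B^\omega_\zeta\|_{L^{1,\infty}_\eta}\,\omega(\zeta)\,\dd A(\zeta).
\end{equation}
It says that Minkowski's inequality holds for Bergman kernels, although $L^{1,\infty}$ is not normable. For the Hilbert kernel and a general weight $w$ on the line, $\|(\,\cdot-y)^{-1}\|_{L^{1,\infty}_w}$ is comparable to the maximal function of $w$ at $y$. The analogue of \eqref{eq:minkowski} is then the Muckenhoupt--Wheeden conjecture, which is false \cite{RT12}. Our proof uses the rotation invariance of $\eta$ throughout, and we make no claim for nonradial $\eta$.
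\end{remark}

Proposition~\ref{prop:circle} below evaluates $\|B^\omega_\zeta\|_{L^{1,\infty}_\eta}$ in terms of $\eta$ and the moments of $\omega$, by a formula that involves no cancellation. For a doubling weight the answer is especially simple. Put $\Omega_r=\{z:r\le|z|<1\}$.

\begin{corollary}\label{cor:doubling}
Let $\omega\in\Dh$, and let $\eta,\nu$ be as in Theorem~\ref{thm:main}. Then $P_\omega:L^1_\nu\to L^{1,\infty}_\eta$ is bounded if and only if there is a constant $C$ such that
\[
\omega(\zeta)\sup_{0\le r\le|\zeta|}\frac{\eta(\Omega_r)}{\omega(\Omega_r)}\le C\nu(\zeta)\quad\text{for almost every }\zeta\in\D .
\]
\end{corollary}

The case $\nu=\eta=\omega$ is the weak-type estimate of Theorem~A. Since the constants in Theorem~\ref{thm:main} are absolute, we can also make that estimate quantitative. Let
\[
\Lambda_\omega=\sup_{n\ge0}\frac{\|z^n\|_{L^1_\omega}}{\|z^{2n}\|_{L^1_\omega}}=\sup_{n\ge0}\frac{\omega_{n+1}}{\omega_{2n+1}} .
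\]
This constant is finite exactly when $\omega\in\Dh$; see \cite[Lemma 2.1]{Pel16}. For $t\ge1$, the iterated logarithm $\log^*t$ is the least integer $j\ge1$ with $t\le\exp^{\circ j}(1)$, where $\exp^{\circ j}$ is the $j$-fold iterate of $\exp$.

\begin{theorem}\label{thm:sharp}
Every radial weight $\omega$ satisfies the following estimates:
\begin{enumerate}
\item $\cN_\omega\lesssim\Lambda_\omega\log^*\Lambda_\omega$;
\item $\|P_\omega\|_{L^p_\omega\to L^p_\omega}\lesssim_p\Lambda_\omega^{|1-2/p|}$ for $p\in(1,\infty)\setminus\{2\}$;
\item $\omega_{n+1}/\omega_{2n+1}\lesssim\cN_\omega\log(e\cN_\omega)$ for all $n\ge2$.
\end{enumerate}
Each of them is optimal: it can be reversed, in \textup{(3)} with $n=2$, along a sequence of $\Dh$-weights with $\Lambda_\omega\to\infty$.
\end{theorem}

Thus the linear bound suggested by letting $p\to1$ in (2) is false, but only by a factor $\log^*\Lambda_\omega$. For comparison, the linear $A_1$ bound for the Hilbert transform fails by a full logarithm \cite{LNO20}. The necessity of $\Dh$ for $L^p_\omega$-boundedness is the one part of Theorem~A that we do not revisit.

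The only property of $K_\omega$ used in the proof of \eqref{eq:minkowski} is that its coefficients are log-concave. The missing triangle inequality is replaced by the fact that the weak-$L^1$ quasi-norm is subadditive, up to a constant, on functions whose spectra lie in almost disjoint intervals. This is a variant of the Littlewood--Paley inequality for arbitrary intervals of Bourgain \cite{Bou85} and of Kislyakov and Parilov \cite{KP05}, and we apply it twice. First, we split the coefficients of the kernel according to their size, which leads to \eqref{eq:minkowski} for measures carried by one circle. Second, we sweep a general measure onto finitely many circles and attach a block of frequencies to each. Such blocks are in the spirit of Lusky \cite{Lus06}. Part (2) of Theorem~\ref{thm:sharp} is much easier, and combines a reduction from \cite{RW26} with interpolation.

Section~\ref{S:spectra} contains the subadditivity lemma, and Section~\ref{S:circle} treats log-concave multipliers on the circle. Theorem~\ref{thm:main} is proved in Section~\ref{S:main}. Corollary~\ref{cor:doubling} and the estimates of Theorem~\ref{thm:sharp} are derived in Section~\ref{S:doubling}, and the extremal weights are constructed in Section~\ref{S:examples}.

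\section{Weak-$L^1$ sums of functions with almost disjoint spectra}\label{S:spectra}

In this section we introduce an equivalent quasi-norm on $L^{1,\infty}_\eta$ and prove the two properties of it that we need.

Let $m$ be normalized Lebesgue measure on $\T=\R/2\pi\Z$. For a function $F$ on $\D$ put $F_r(\theta)=F(re^{i\theta})$, and for a radial weight $\eta$ put $\dd\dot\eta(r)=2r\eta(r)\,\dd r$. Define
\[
\Phi(t)=(1+t^2)^{3/8}-1\asymp\min\{t^2,t^{3/4}\},\qquad I(G)=\int_\T\Phi(|G|)\,\dd m,
\]
and
\[
\|F\|_*=\sup_{\lambda>0}\lambda\int_0^1I(F_r/\lambda)\,\dd\dot\eta(r).
\]
The functional $\|\cdot\|_*$ is homogeneous of degree one. Since $\int_0^\infty\Phi'(t)\,\dd t/t<\infty$, the layer-cake formula and Chebyshev's inequality give
\begin{equation}\label{eq:equiv}
\|F\|_*\asymp\|F\|_{L^{1,\infty}_\eta},\qquad I(G)\lesssim\|G\|_{L^{1,\infty}(m)} .
\end{equation}
Note also that $I(G_1+G_2)\lesssim I(G_1)+I(G_2)$, and that $s\mapsto\Phi(e^s)$ is increasing and convex.

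\begin{lemma}\label{lem:convex}
Let $F\in\Hol(\D)$, $F\not\equiv0$. Then $I(F_r)$ is nondecreasing in $r$. The function $V(y)=\|F(e^y\,\cdot)\|_*$ is nondecreasing and log-convex on $(-\infty,0)$, and $\sup_{y<0}V(y)=\|F\|_*$.
\end{lemma}

\begin{proof}
The function $\Phi(|F|)$ is subharmonic. This gives both monotonicity statements, and monotone convergence gives the value of the supremum. For $a\in\R$ and $\lambda>0$, the function
\[
w\mapsto\lambda\int_\D\Phi\bigl(|e^{-aw}F(e^wz)|/\lambda\bigr)\eta(z)\,\dd A(z)
\]
is subharmonic on $\operatorname{Re}w<0$ and depends only on $y=\operatorname{Re}w$, so it is convex in $y$. Taking the supremum over $\lambda$, we see that $e^{-ay}V(y)$ is convex for every $a$. Hence $\log V$ is convex.
\end{proof}

The next proof uses truncation by outer functions, a standard device in the interpolation theory of Hardy spaces; see \cite{Kis99}.

\begin{lemma}\label{lem:spectra}
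Let $G_j$ be trigonometric polynomials with spectra in finite intervals $J_j\subset\Z$, where no integer lies in more than two of the $J_j$. If $\sum_jG_j$ converges pointwise, then
\begin{equation}\label{eq:spectra}
m\Bigl(\Bigl\{\Bigl|\sum_jG_j\Bigr|>1\Bigr\}\Bigr)\lesssim\sum_jI(G_j).
\end{equation}
Consequently, finitely many analytic polynomials $F_j$ with spectra in such intervals satisfy $\|\sum_jF_j\|_*\lesssim\sum_j\|F_j\|_*$.
\end{lemma}

\begin{proof}
We claim that if $G$ has spectrum in a finite interval $J$, then there is $g$ with spectrum in $J$ such that
\begin{equation}\label{eq:goodbad}
\|g\|_2^2+\int_\T\min\{1,|G-g|\}\,\dd m\lesssim I(G).
\end{equation}
Grant this, and let $g_j$ correspond to $G_j$. For a finite family we have $\|\sum g_j\|_2^2\le2\sum\|g_j\|_2^2$, and $\min\{1,t\}$ is subadditive. So \eqref{eq:spectra} follows from Chebyshev's inequality, and it extends to infinite families by Fatou's lemma. To obtain the last assertion, apply \eqref{eq:spectra} to the functions $(F_j)_r/\lambda$ and integrate in $r$.

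To prove \eqref{eq:goodbad}, we may assume that $J=[0,d]$. If $d=0$, take $g=G$ when $|G|\le1$, and $g=0$ otherwise. Let $d\ge1$ and put
\[
G^\sharp(\theta)=\sup_{t\in\R}\frac{|G(\theta-t)|}{(1+d|t|)^2}.
\]
Peetre's inequality \cite{Pee75} (see also \cite[Lemma 2.2.3]{Gra14}) states that $G^\sharp\lesssim(\mathcal M|G|^{1/2})^2$, where $\mathcal M$ is the Hardy--Littlewood maximal operator. Since $\Phi(s^2)\asymp\min\{s^4,s^{3/2}\}$, integration of the estimate $m(\{\mathcal Mu>2s\})\lesssim s^{-1}\int_{\{u>s\}}u\,\dd m$ with $u=|G|^{1/2}$ gives $I(G^\sharp)\lesssim I(G)$.

Let $O$ be the outer function with $|O|=1/\max\{1,G^\sharp\}$ and $\widehat O(0)>0$. Then
\[
\|1-O\|_2^2\le2\bigl(1-\widehat O(0)\bigr)\le2\int_\T\log^+G^\sharp\,\dd m\lesssim I(G).
\]
Fix $\chi\in C_c^\infty((-\frac23,\frac23))$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac13,\frac13]$, and define
\[
\widehat{G'}(n)=\chi(n/d)\widehat G(n),\qquad G''=G-G',\qquad\widehat W(n)=\chi(2n/d)\widehat O(n).
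\]
The spectra of $G'$, $G''$ and $W$ lie in $[0,\frac{2d}3]$, $[\frac d3,d]$ and $[0,\frac d3]$ respectively. Hence $g=G'W+G''\overline W$ has spectrum in $[0,d]$. Both multipliers are convolutions on $\R$ with Schwartz functions at scale $1/d$, and $G^\sharp(\theta)\le(1+d|t|)^2G^\sharp(\theta-t)$. Therefore
\[
|G'|+|G''|\lesssim G^\sharp,\qquad|W|\lesssim1/\max\{1,G^\sharp\}.
\]
It follows that $|g|\lesssim\min\{1,G^\sharp\}$ and $|G-g|\lesssim G^\sharp|1-W|$, whence
\[
|g|^2+\min\{1,|G-g|\}\lesssim\min\{1,G^\sharp\}^2+|1-W|^2 .
\]
As $\|1-W\|_2\le\|1-O\|_2$, this proves \eqref{eq:goodbad}.
\end{proof}

\section{Log-concave multipliers on the circle}\label{S:circle}

This section provides two estimates on a single circle: a lower bound for the kernel of a log-concave multiplier (Lemma~\ref{lem:lower}), and an upper bound for its action on a measure (Proposition~\ref{prop:upper}).

Let $(c_n)_{n\ge0}$ be positive and summable with $c_n^2\ge c_{n-1}c_{n+1}$, and set $c_n=0$ for $n<0$. Put
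\[
\kappa(\theta)=\sum_nc_ne^{in\theta},\qquad\mu=\max_nc_n=c_N,\qquad S=\sum_nc_n,\qquad L=S/\mu\ge1 .
\]
For $n\ge0$ and $\lambda>0$ define
\begin{equation}\label{eq:tau}
\begin{gathered}
\tau_n=\min\Bigl\{1,\ \max\Bigl\{\frac1L,\ \log\frac{c_n}{c_{n-1}},\ \log\frac{c_n}{c_{n+1}}\Bigr\}\Bigr\},\\
E(\lambda)=\max\{c_n:n\ge0,\ c_n\le\lambda\tau_n\}.
\end{gathered}
\end{equation}
Thus $L$ is the width of the sequence, $\tau_n\in[1/L,1]$ measures its steepness at $n$, and $E(\lambda)=\mu$ for $\lambda\ge S$.

At most $eL$ terms are at least $\mu/e$, so $c_{N\pm\lfloor eL\rfloor}<\mu/e$. By log-concavity this gives the first of the estimates
\begin{equation}\label{eq:decay}
c_n\le e\mu\,e^{-|n-N|/(3L)},\qquad\sum_nc_n^2\gtrsim\mu S .
\end{equation}
The second follows from the Cauchy--Schwarz inequality, because by the first, half of the sum $S$ is carried by $O(L)$ indices.

\begin{lemma}\label{lem:lower}
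If $0<\lambda\le S$ and $C\ge1$, then $E(C\lambda)\lesssim C\lambda\,I(\kappa/\lambda)$.
\end{lemma}

\begin{proof}
The general case follows from the case $C=1$ applied to $\min\{C\lambda,S\}$. So let $h=c_n=E(\lambda)$, where $s:=h/\lambda\le\tau_n$. We must show that $I(\kappa/\lambda)\gtrsim s$. Since $|\kappa|\le S$, \eqref{eq:decay} gives
\[
I(\kappa/\lambda)\ge I(\kappa/S)\gtrsim S^{-2}\sum_lc_l^2\gtrsim1/L .
\]
We may therefore assume that $s>3/L$. Then one of the two logarithms in \eqref{eq:tau} is at least $s$. Put $a_l=c_{n+l}$ if it is the first, and $a_l=c_{n-l}$ otherwise. By log-concavity, $a_{-l}\le he^{-ls}$ for $l\ge0$.

We also have $a_l\ge h/e$ for $0\le l\le1/s$. Indeed, if $a_j<h/e$ for some $1\le j\le1/s$, then $a_l\le he^{-ls}$ for all $l\ge j$. This gives $S\le j\mu+2h/s\le3\mu/s$, contrary to $s>3/L$.

The function $U(w)=\sum_{l\in\Z}a_le^{-lw}$ is bounded and continuous on the strip $0\le\operatorname{Re}w\le s/2$ and analytic inside. It satisfies $|U(it)|=|\kappa(t)|$ and $|U(s/2+it)|\le U(s/2)$. The bounds on $a_l$ show that
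\[
U(s/4)\gtrsim h/s=\lambda,\qquad U(s/2)\le U(s/4)+2h/s\lesssim U(s/4).
\]
The harmonic measure of the strip at $s/4$ has density $\frac12\varrho$ on each boundary line, where $\varrho(t)=\frac2s\operatorname{sech}\frac{2\pi t}s$ is a probability density. As $\log|U|$ is subharmonic,
\[
\int_\R\log|\kappa(t)|\,\varrho(t)\,\dd t\ge\log\frac{U(s/4)^2}{U(s/2)}\ge\log(c\lambda)
\]
for an absolute $c>0$. Jensen's inequality now yields $\int_\R\Phi(|\kappa|/\lambda)\varrho\,\dd t\ge\Phi(c)$. Since $s\le1$, the $2\pi$-periodization of $\varrho$ is $O(1/s)$, and the lemma follows.
\end{proof}

For $0<\tau\le1$, let $\cQ_\tau$ be the partition of $\T$ into half-open dyadic arcs $Q$ with $\tau/2<m(Q)\le\tau$. Below, $\sigma$ is a complex measure on $\T$ with total variation $\|\sigma\|$, and $\kappa*\sigma(\theta)=\int\kappa(\theta-t)\,\dd\sigma(t)$.

\begin{lemma}\label{lem:pieces}
There is a countable family of finite intervals $J\subset\Z$, covering no integer more than twice, and a uniformly convergent decomposition $\kappa=\sum_J\kappa_J$, where $\kappa_J$ has spectrum in $J$, with the following property. For suitable $n_J\in J$, the numbers $h_J=c_{n_J}$ and $\tau_J=\tau_{n_J}$ satisfy:
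\begin{enumerate}
\item[(a)] $\sum_{J:\,h_J\le u}h_J\lesssim u$ for every $u>0$;
\item[(b)] $\|\kappa_J*\sigma\|_{L^{1,\infty}(m)}\lesssim h_J\|\sigma\|$ for every $\sigma$;
\item[(c)] $\int_\T|\kappa_J*\sigma|^{3/4}\,\dd m\lesssim m(Q)^{1/4}(h_J\|\sigma\|)^{3/4}$ if $\sigma$ is carried by an arc $Q\in\cQ_{\tau_J}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sequence $\varphi_n=\log(\mu/c_n)\ge0$ is convex and tends to infinity; we set $\varphi_{-1}=\infty$. Fix a nonnegative $\beta\in C_c^\infty((-1,1))$ with $\sum_{j\in\Z}\beta(\,\cdot-j)=1$, and put $\gamma(u)=e^{-u}\beta(u)$, $\gamma(\infty)=0$. For each integer $j\ge0$, the set $\{n:|\varphi_n-j|<1\}$ consists of at most two maximal intervals $J=[a,a']$. Let $\kappa_J$ have the coefficients
\[
b_n=\mu e^{-j}\gamma(\varphi_n-j)\mathbf 1_J(n),
\]
and let $n_J$ be an endpoint of $J$ at which $\tau_n$ is larger. Then $\kappa=\sum_J\kappa_J$ and $h_J\asymp\mu e^{-j}$, which gives (a).

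For (b), split $J$ into at most two intervals on which $\varphi$ is monotone. By symmetry it suffices to treat an interval $J'=[v,v']$ on which $\varphi$ is nonincreasing. Put $\psi_l=\varphi_{v+l}-\varphi_{v'}$ for $0\le l\le v'-v$, and $\psi_l=0$ for larger $l$. For $u\ge0$, the sequence $((\psi_l-u)_+)_{l\ge0}$ is convex, nonincreasing and finitely supported. Its even extension is therefore the coefficient sequence of a nonnegative combination of Fej\'er kernels, whose $L^1$ norm is $(\psi_0-u)_+\le2$. With $x=\varphi_{v'}-j$, Taylor's formula reads
\[
\gamma(x+\psi_{|l|})=\gamma(x)+\gamma'(x)\psi_{|l|}+\int_0^2\gamma''(x+u)(\psi_{|l|}-u)_+\,\dd u .
\]
Hence, on $J'$, the $b_n$ agree with the Fourier coefficients of a measure of norm $O(h_J)$. Now (b) follows from Kolmogorov's theorem: the Fourier projections onto finite intervals map measures to $L^{1,\infty}(m)$ with a uniform bound \cite{Zyg02}.

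For (c), observe that $b_n=\mu e^{-j}\gamma(\varphi_n-j)$ also holds at $n=a-1$ and $n=a'+1$. For $a\le n\le a'+1$, convexity gives
\[
-\log\frac{c_a}{c_{a-1}}\le\varphi_n-\varphi_{n-1}\le\log\frac{c_{a'}}{c_{a'+1}} .
\]
Since $\gamma$ is bounded and Lipschitz, $|b_n-b_{n-1}|\lesssim h_J\tau_J$. Moreover $\sum_n|b_n-b_{n-1}|\lesssim h_J$, because $\varphi$ is monotone on each side of $N$. By Parseval's identity, $\|(1-e^{i\theta})\kappa_J\|_2^2\lesssim h_J^2\tau_J$, and so by Minkowski's inequality
\[
\int_\T\operatorname{dist}(\theta,Q)^2|\kappa_J*\sigma|^2\,\dd m\lesssim m(Q)(h_J\|\sigma\|)^2 .
\]
Let $3Q$ be the concentric arc of triple length, or $\T$ if $m(Q)\ge1/3$. H\"older's inequality gives
\[
\int_{\T\setminus3Q}|\kappa_J*\sigma|^{3/4}\,\dd m\lesssim m(Q)^{3/8}(h_J\|\sigma\|)^{3/4}\Bigl(\int_{\T\setminus3Q}\operatorname{dist}(\theta,Q)^{-6/5}\,\dd m\Bigr)^{5/8},
\]
and the last factor is $O(m(Q)^{-1/8})$. The integral over $3Q$ is $O(m(Q)^{1/4}(h_J\|\sigma\|)^{3/4})$ by (b).
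\end{proof}

We measure the density of $\sigma$ by a truncated dyadic version of the minimal function of Cruz-Uribe and Neugebauer \cite{CN95}:
\[
D_\theta(\tau)=\inf\Bigl\{\frac{|\sigma|(Q)}{m(Q)}:Q\text{ dyadic},\ \theta\in Q,\ m(Q)\le\tau\Bigr\},\qquad0<\tau\le1 .
\]

\begin{lemma}\label{lem:density}
If $0<\tau\le\tau'\le1$, then
\begin{equation}\label{eq:Dmono}
D_\theta(\tau')\le D_\theta(\tau),\qquad\tau D_\theta(\tau)\le2\tau'D_\theta(\tau').
\end{equation}
If $Q\in\cQ_\tau$, $u>0$ and $X\subset Q$ is a Borel set, then
\begin{gather}
|\sigma|(\{\theta\in Q:D_\theta(\tau)<u\})\le u\,m(Q),\label{eq:Dsmall}\\
\frac{|\sigma|(X)^2}{m(Q)}\le4\int_XD_\theta(\tau)\,\dd|\sigma|(\theta).\label{eq:Denergy}
\end{gather}
\end{lemma}

\begin{proof}
The first inequality in \eqref{eq:Dmono} is clear. For the second, a dyadic arc $Q'\ni\theta$ with $\tau<m(Q')\le\tau'$ contains the arc of $\cQ_\tau$ through $\theta$. Hence $|\sigma|(Q')\ge\tau D_\theta(\tau)/2$, and its density is at least $\tau D_\theta(\tau)/(2\tau')$. Shorter arcs have density at least $D_\theta(\tau)$.

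The set in \eqref{eq:Dsmall} is the disjoint union of the maximal dyadic arcs $Q'\subset Q$ with $|\sigma|(Q')<u\,m(Q')$, which proves \eqref{eq:Dsmall}. Taking $u=|\sigma|(X)/(2m(Q))$, we see that $D_\theta(\tau)\ge u$ on at least half of the mass of $X$. This gives \eqref{eq:Denergy}.
\end{proof}

For $t>0$ and $\theta\in\T$ define
\[
Y_\theta(t)=\begin{cases}\max\{c_n:n\ge0,\ c_nD_\theta(\tau_n)\le2t\},&\text{if }\mu D_\theta(1/L)\ge t,\\0,&\text{otherwise.}\end{cases}
\]

\begin{proposition}\label{prop:upper}
Every complex measure $\sigma$ on $\T$ satisfies
\[
m(\{|\kappa*\sigma|>2\})\lesssim\sum_{k\in\Z}2^{-|k|/4}\int_\T Y_\theta(2^k)\,\dd|\sigma|(\theta).
\]
\end{proposition}

\begin{proof}
Let $X=\{\theta:\mu D_\theta(1/L)\ge1\}$, let $\sigma_1$ be the restriction of $\sigma$ to $X$, and let $\sigma_0=\sigma-\sigma_1$. The density $D_\theta$ always refers to $\sigma$.

We first estimate $\kappa*\sigma_0$ in $L^2$. Let $\mathcal P$ be the Poisson kernel with coefficients $e^{-|n|/(3L)}$. By \eqref{eq:decay} and Parseval's identity,
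\[
\|\kappa*\sigma_0\|_2\le e\mu\|\mathcal P*(e^{-iN\cdot}\sigma_0)\|_2\le e\mu\bigl\|\mathcal P*|\sigma_0|\bigr\|_2 .
\]
A translation by at most $2\pi/L$ changes $\mathcal P$ by a bounded factor. So we may replace $|\sigma_0|$ by its averages over the arcs of $\cQ_{1/L}$, and \eqref{eq:Denergy} yields
\[
\|\kappa*\sigma_0\|_2^2\lesssim\mu^2\sum_{Q\in\cQ_{1/L}}\frac{|\sigma|(Q\setminus X)^2}{m(Q)}\lesssim\int_{\T\setminus X}\mu^2D_\theta(1/L)\,\dd|\sigma|(\theta).
\]
If $2^k\le\mu D_\theta(1/L)<2^{k+1}$ with $k<0$, then $Y_\theta(2^k)=\mu$, because $D_\theta(\tau_N)\le D_\theta(1/L)$. The integrand is thus at most $2\sum_{k<0}2^kY_\theta(2^k)$, and $m(\{|\kappa*\sigma_0|>1\})$ has the required bound.

For $\sigma_1$ we claim that each piece from Lemma~\ref{lem:pieces} satisfies
\begin{equation}\label{eq:piece}
I(\kappa_J*\sigma_1)\lesssim\int_Xh_J\max\{1,h_JD_\theta(\tau_J)\}^{-1/4}\,\dd|\sigma|(\theta).
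\end{equation}
Call $Q\in\cQ_{\tau_J}$ heavy if $h_J|\sigma|(Q)>2m(Q)$, and light otherwise. On light arcs $h_JD_\theta(\tau_J)\le2$. Hence the part of $\sigma_1$ carried by them obeys \eqref{eq:piece}, by Lemma~\ref{lem:pieces}(b) and \eqref{eq:equiv}. By Lemma~\ref{lem:pieces}(c) and the subadditivity of $t^{3/4}$, the remaining part contributes at most a constant times
\[
\sum_{Q\text{ heavy}}h_J|\sigma|(Q)\Bigl(\frac{h_J|\sigma|(Q)}{m(Q)}\Bigr)^{-1/4}.
\]
Let $Q$ be heavy. On $Q\setminus X$ we have $D_\theta(\tau_J)\le D_\theta(1/L)<1/\mu\le1/h_J$. By \eqref{eq:Dsmall}, $|\sigma|(Q\setminus X)\le m(Q)/h_J<|\sigma|(Q)/2$, so that $|\sigma|(Q)\le2|\sigma|(Q\cap X)$. Also $h_J|\sigma|(Q)/m(Q)\ge\max\{1,h_JD_\theta(\tau_J)\}$ for $\theta\in Q$. This proves \eqref{eq:piece}.

Fix $\theta\in X$ and $k\ge0$. If $2^k\le\max\{1,h_JD_\theta(\tau_J)\}<2^{k+1}$, then $\mu D_\theta(1/L)\ge2^k$, and hence $h_J\le Y_\theta(2^k)$. By Lemma~\ref{lem:pieces}(a), the sum over $J$ of the integrands in \eqref{eq:piece} is at most a constant times $\sum_{k\ge0}2^{-k/4}Y_\theta(2^k)$. Lemma~\ref{lem:spectra} now gives the required bound for $m(\{|\kappa*\sigma_1|>1\})$.
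\end{proof}

\section{From the kernel test to the weak-type $(1,1)$ estimate}\label{S:main}

We now prove Theorem~\ref{thm:main}, treating first measures on one circle and then general measures. Throughout the section, $\eta$ is a radial weight and $K(z)=\sum_{n\ge0}k_nz^n\in\Hol(\D)$ has positive log-concave coefficients.

For $0<r<1$, Section~\ref{S:circle} applies to $c_n(r)=k_nr^n$, for which $\kappa=K_r$ and $S=K(r)$. We denote the other associated quantities by $\mu(r)$, $N(r)$, $L(r)$, $\tau_n(r)$, $E(r,\lambda)$ and $Y_\theta(r,t)$. Put
\[
\cE(K,\eta)=\sup_{0<\rho<1}\int_\rho^1\bigl[\mu(\rho)+E(r,4K(\rho))\bigr]\,\dd\dot\eta(r).
\]
For a measure $\sigma$ on $\T$, let $K*\sigma(z)=\int_\T K(ze^{-it})\,\dd\sigma(t)$.

\begin{proposition}\label{prop:circle}
We have $\|K\|_{L^{1,\infty}_\eta}\asymp\cE(K,\eta)$, and every complex measure $\sigma$ on $\T$ satisfies
\[
\|K*\sigma\|_{L^{1,\infty}_\eta}\lesssim\|K\|_{L^{1,\infty}_\eta}\|\sigma\| .
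\]
\end{proposition}

\begin{proof}
Let $\rho\le r<1$ and $\lambda=K(\rho)\le K(r)$. Lemmas~\ref{lem:lower} and~\ref{lem:convex} give
\[
E(r,4\lambda)\lesssim\lambda I(K_r/\lambda),\qquad\mu(\rho)=E(\rho,\lambda)\lesssim\lambda I(K_\rho/\lambda)\le\lambda I(K_r/\lambda).
\]
Thus $\cE(K,\eta)\lesssim\|K\|_*$. It remains to prove that
\begin{equation}\label{eq:circle}
\|K*\sigma\|_{L^{1,\infty}_\eta}\lesssim\cE(K,\eta)\|\sigma\|,
\end{equation}
since a point mass then gives $\|K\|_{L^{1,\infty}_\eta}\lesssim\cE(K,\eta)$.

Fix $\theta\in\T$ and $t>0$. The function $Y_\theta(\,\cdot\,,t)$ vanishes outside
\[
Z=\{r\in(0,1):\mu(r)D_\theta(1/L(r))\ge t\}.
\]
Let $\rho,r\in Z$ with $\rho\le r$, and let $n$ attain the maximum that defines $Y_\theta(r,t)$. Then
\[
c_n(r)D_\theta(\tau_n(r))\le2t\le2\mu(\rho)D_\theta(1/L(\rho)).
\]
We apply \eqref{eq:Dmono}. If $\tau_n(r)\le1/L(\rho)$, its first inequality gives $c_n(r)\le2\mu(\rho)$. Otherwise its second inequality gives
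\[
c_n(r)\le4\mu(\rho)L(\rho)\tau_n(r)=4K(\rho)\tau_n(r).
\]
In both cases $Y_\theta(r,t)\le2\mu(\rho)+E(r,4K(\rho))$. Integrating over $r\ge\rho$ and letting $\rho$ tend to $\inf Z$ within $Z$, we obtain
\[
\int_0^1Y_\theta(r,t)\,\dd\dot\eta(r)\le2\cE(K,\eta).
\]
Now integrate Proposition~\ref{prop:upper} in $r$. By Tonelli's theorem,
\[
\eta(\{|K*\sigma|>2\})\lesssim\cE(K,\eta)\|\sigma\|,
\]
and \eqref{eq:circle} follows by homogeneity.
\end{proof}

\begin{proposition}\label{prop:general}
Let $\sigma$ be a complex measure on $\{e^a\le|\zeta|\le e^b\}$, where $a<b<0$. Put $F(z)=\int K(z\overline\zeta)\,\dd\sigma(\zeta)$ and $V(y)=\|K(e^y\,\cdot)\|_*$. Then
\[
\|F\|_*\lesssim\mathcal I:=\int V(\log|\zeta|)\,\dd|\sigma|(\zeta).
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:convex}, $\log V$ is convex and Lipschitz on $[a,b]$. We can therefore choose successively finitely many points $a=y_0<y_1<\dots<y_{H+1}=b$ with the following property. If $\ell_j$ is the affine function that agrees with $\log V$ at $y_j$ and $y_{j+1}$, then
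\[
\max_{[y_j,y_{j+1}]}(\ell_j-\log V)=1\quad(0\le j<H),\qquad\max_{[y_H,y_{H+1}]}(\ell_H-\log V)\le1 .
\]
Let $p_j$ be the slope of $\ell_j$, and put $d_j=y_{j+1}-y_j$, $V_j=V(y_j)$ and $K^{[j]}(z)=K(e^{y_j}z)$.

\medskip\noindent\emph{Step 1: sweeping onto finitely many circles.}
For $y\in[y_j,y_{j+1}]$, let $\alpha_y$ be the harmonic measure of the strip $y_j\le\operatorname{Re}w\le y_{j+1}$ at $y$. Then
\[
K(ze^y)=\int e^{p_j(y-w)}K(ze^w)\,\dd\alpha_y(w).
\]
On both boundary lines, $|e^{p_j(y-w)}|V(\operatorname{Re}w)=e^{\ell_j(y)}\le eV(y)$. Rotating and integrating with respect to $\sigma$, we obtain measures $\sigma_j$ on $\T$ such that
\[
F=\sum_{j=0}^{H+1}K^{[j]}*\sigma_j,\qquad\sum_{j=0}^{H+1}V_j\|\sigma_j\|\le e\mathcal I .
\]
Proposition~\ref{prop:circle} controls any single term, so we may discard the term $j=H+1$.

\medskip\noindent\emph{Step 2: separation of the slopes.}
Let $j+1<H$. The left derivative of $\log V$ at $y_{j+1}$ is at least $p_j+1/d_j$, and the right derivative is at most $p_{j+1}-1/d_{j+1}$. Hence
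\begin{equation}\label{eq:slopes}
p_{j+1}-p_j\ge1/d_j+1/d_{j+1}.
\end{equation}
For $0\le i\le H$ and $0\le j<H$, put $T_{ij}=\max\{|y_i-y_j|,|y_i-y_{j+1}|\}/d_j\ge1$. If $i>j$, then \eqref{eq:slopes} gives
\[
\log V_i-\ell_j(y_i)=\sum_{l=j}^{i-2}(p_{l+1}-p_l)(y_i-y_{l+1})\ge(T_{ij}-1)+(i-j-1).
\]
If $i\le j$, then in the same way
\[
\log V_i-\ell_j(y_i)=\sum_{l=i}^{j-1}(p_{l+1}-p_l)(y_{l+1}-y_i)\ge(T_{ij}-1)+(j-i).
\]
In both cases
\begin{equation}\label{eq:gain}
e^{\ell_j(y_i)+T_{ij}}\lesssim e^{-|i-j|}V_i .
\end{equation}

\medskip\noindent\emph{Step 3: frequency blocks.}
Fix a smooth function $\chi$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. For $T\ge1$,
\[
\chi(\xi)e^{-T\xi}=e^{T-1}\cdot\chi(\xi)e^{-\xi}\cdot e^{-(T-1)|\xi+1|}.
\]
The middle factor is a Schwartz function, and the last is the Fourier transform of a measure of norm one. So $\chi(\xi)e^{-T\xi}$ is the Fourier transform of a measure on $\R$ of norm $O(e^T)$. By symmetry, so is $(1-\chi(\xi))e^{T\xi}$. After the substitution $\xi=(n-p_j)d_j$, both become coefficient sequences of measures on $\T$ with the same bound.

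For $0\le j<H$, let $\Pi_j$ be the coefficient multiplier $\chi((n-p_j)d_j)$. With $\xi$ as above,
\begin{align*}
\chi(\xi)e^{ny_i}&=\frac{e^{\ell_j(y_i)}}{V_{j+1}}\,\chi(\xi)e^{-T_{ij}\xi}\,e^{ny_{j+1}},&&i\le j,\\
(1-\chi(\xi))e^{ny_i}&=\frac{e^{\ell_j(y_i)}}{V_j}\,(1-\chi(\xi))e^{T_{ij}\xi}\,e^{ny_j},&&i>j .
\end{align*}
These identities and \eqref{eq:gain} show that
\[
\Pi_jF=\sum_{i>j}K^{[i]}*\sigma_i+R_j,\qquad R_j=K^{[j+1]}*\sigma_j'-K^{[j]}*\sigma_j'',
\]
for measures $\sigma_j',\sigma_j''$ on $\T$ with
\[
V_{j+1}\|\sigma_j'\|+V_j\|\sigma_j''\|\lesssim\sum_ie^{-|i-j|}V_i\|\sigma_i\| .
\]
Let $\Pi_{-1}$ be the identity, and set $\Pi_H=0$ and $R_{-1}=R_H=0$. Then $F=\sum_{j=0}^HF^{[j]}$, where
\[
F^{[j]}=(\Pi_{j-1}-\Pi_j)F=K^{[j]}*\sigma_j+R_{j-1}-R_j .
\]
Each $F^{[j]}$ is a sum of at most five terms covered by Proposition~\ref{prop:circle}. Hence $\sum_j\|F^{[j]}\|_*\lesssim\mathcal I$. For $j<H$, the function $F^{[j]}$ is a polynomial with spectrum in the open interval $(p_{j-1}-1/d_{j-1},\,p_j+1/d_j)$, where the left endpoint is read as $-1$ if $j=0$. By \eqref{eq:slopes}, no integer lies in three of these intervals. Lemma~\ref{lem:spectra} bounds $\sum_{j<H}F^{[j]}$, and adding $F^{[H]}$ costs only a constant factor.
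\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the Cauchy--Schwarz inequality, the sequence $k_n=1/(2\omega_{2n+1})$ is log-concave, so we may take $K=K_\omega$. By rotation invariance, $\|B^\omega_\zeta\|_{L^{1,\infty}_\eta}\asymp V(\log|\zeta|)$. Given $f\in L^1_\omega$, apply Proposition~\ref{prop:general} to the restriction of $f\omega\,\dd A$ to $\{e^a\le|\zeta|\le e^b\}$, and let $a\to-\infty$, $b\to0$. The resulting functions converge pointwise to $P_\omega f$. The weak quasi-norm is lower semicontinuous under pointwise convergence, so \eqref{eq:minkowski} follows, and with it the upper bound.

Conversely, let $\zeta$ be a Lebesgue point of $\omega$ and of $\nu$. Let $f_\varepsilon$ be the indicator function of the disk of radius $\varepsilon$ about $\zeta$, normalized so that $\int f_\varepsilon\,\dd A=1$. As $\varepsilon\to0$, we have $\|f_\varepsilon\|_{L^1_\nu}\to\nu(\zeta)$ and $P_\omega f_\varepsilon\to\omega(\zeta)B^\omega_\zeta$ pointwise. Lower semicontinuity gives the lower bound.

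Since $V\ge\|k_0\|_*>0$, condition \eqref{eq:test} forces $L^1_\nu\subset L^1_\omega$. Finally, $V$ is nondecreasing and $\widehat\omega>0$. So for $\eta=\omega$ we have $[\omega,\omega,\omega]\asymp\sup_{y<0}V(y)=\|K_\omega\|_*$, which is \eqref{eq:one-weight}.
\end{proof}

\section{Quantitative estimates for $\widehat{\mathcal D}$-weighted Bergman projections}\label{S:doubling}

Here we prove Corollary~\ref{cor:doubling} and the three estimates of Theorem~\ref{thm:sharp}. We keep the notation of Section~\ref{S:main} for $K=K_\omega$, and write
\[
M(x)=\int_0^1r^x\,\dd\dot\omega(r)=2\omega_{x+1},\qquad k_n=\frac1{M(2n)},\qquad\Lambda=\Lambda_\omega=\sup_{n\ge0}\frac{M(n)}{M(2n)} .
\]

\begin{proof}[Proof of Corollary~\ref{cor:doubling}]
By Theorem~\ref{thm:main}, it suffices to show that
\[
\|B^\omega_\zeta\|_{L^{1,\infty}_\eta}\asymp_\omega\sup_{0\le r\le|\zeta|}\frac{\eta(\Omega_r)}{\omega(\Omega_r)},\qquad\zeta\ne0 .
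\]
For $\omega\in\Dh$ one has $\omega_x\asymp_\omega\widehat\omega(1-1/x)$ for $x\ge1$ \cite[Lemma 2.1]{Pel16}. In view of this, the kernel estimate of \cite[Theorem 1]{PRWW26} reads
\[
|B^\omega_\zeta(z)|\le C_\omega\,g(|1-\overline\zeta z|),\qquad g(h)=\frac1{h\,\omega(\Omega_{(1-h)_+})}.
\]
The function $g$ is a decreasing bijection of $(0,\infty)$. Let $t=g(h)$ and $r=(1-h)_+$. The set $\{z\in\D:|1-\overline\zeta z|<h\}$ is empty unless $r\le|\zeta|$. It lies in $\Omega_r$ and meets each circle about the origin in a set of normalized length $O(h)$. Hence $t\,\eta(\{|B^\omega_\zeta|>C_\omega t\})\lesssim\eta(\Omega_r)/\omega(\Omega_r)$, which gives the upper bound.

For the lower bound, let $0<r\le|\zeta|$ and $n=\lfloor r/(1-r)\rfloor$, so that $r^n\ge1/e$ and $\omega_{2n+1}\asymp_\omega\omega(\Omega_r)$. Proposition~\ref{prop:circle}, applied to $K_\omega(|\zeta|\,\cdot)$, gives
\[
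\|B^\omega_\zeta\|_{L^{1,\infty}_\eta}\gtrsim k_n(r|\zeta|)^n\eta(\Omega_r)\gtrsim_\omega\eta(\Omega_r)/\omega(\Omega_r).\qedhere
\]
\end{proof}

In the next two proofs we may assume that $\Lambda<\infty$. The definition of $\Lambda$ gives
\begin{equation}\label{eq:Lambda}
\int_0^1c_n(r)\,\dd\dot\omega(r)\le\Lambda\quad(n\ge0),\qquad\mu(r)\,\omega(\Omega_r)\le\Lambda\quad(0<r<1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(1)]
By \eqref{eq:one-weight} and Proposition~\ref{prop:circle}, we need to bound $\cE(K_\omega,\omega)$. Fix $\rho\in(0,1)$, and put $\mu_0=\mu(\rho)$, $L_0=L(\rho)$ and $q(r)=\mu(r)/\mu_0\ge1$ for $r\ge\rho$. The function $q$ is nondecreasing. By \eqref{eq:Lambda}, $\dot\omega(\{r\ge\rho:q(r)\ge u\})\le\Lambda/(\mu_0u)$ for $u\ge1$, and so
\begin{equation}\label{eq:sqrt}
\int_\rho^1\mu_0\,q(r)^{1/2}\,\dd\dot\omega(r)\le2\Lambda .
\end{equation}
This controls the term $\mu(\rho)$ in $\cE$. For the other term, choose $n(r)$ such that
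\[
E(r,4K(\rho))=c_{n(r)}(r)\le4\mu_0L_0\tau_{n(r)}(r).
\]
Put $s(r)=C_0q(r)^{1/2}/L_0$, where $C_0$ is a large absolute constant, and call $r\ge\rho$ \emph{steep} if $\tau_{n(r)}(r)>s(r)$. By \eqref{eq:sqrt}, the radii that are not steep contribute $O(\Lambda)$. As $\tau_n\le1$, there are no steep radii unless $L_0>C_0$, which we now assume.

We need three auxiliary estimates. By the second inequality in \eqref{eq:decay}, at least a constant times $L_0$ indices satisfy $c_n(\rho)\gtrsim\mu_0$. So if $C_0$ is large, there is $\bar n\ge2$ with $\bar n\gtrsim L_0$ and $c_{\bar n}(\rho)\gtrsim\mu_0$. Put $T(r)=L_0\log(r/\rho)$. From $\mu(r)\ge c_{\bar n}(r)$ we get, with an absolute $c>0$,
\begin{equation}\label{eq:qT}
q(r)\ge c\,e^{cT(r)}.
\end{equation}
Next, $k_{\bar n}\le k_{2l}\le\Lambda k_l$ for $l=\lceil\bar n/2\rceil$. Hence $\mu_0\lesssim c_{\bar n}(\rho)\le\Lambda\mu_0\rho^{\bar n/3}$, and therefore
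\begin{equation}\label{eq:T1}
T(1)\lesssim\log(e\Lambda).
\end{equation}
Finally, the first inequality in \eqref{eq:decay} gives
\begin{equation}\label{eq:LL}
\mu_0L_0=K(\rho)\le\sum_n\min\{\mu_0,c_n(r)\}\lesssim\mu_0L(r)\log(eq(r)).
\end{equation}

By \eqref{eq:qT} and \eqref{eq:LL}, for large $C_0$ we have $s(r)>\max\{\log(r/\rho),1/L(r)\}$. Thus, if $r$ is steep and $n=n(r)$, one of the two logarithms in \eqref{eq:tau} exceeds $s(r)$.

Suppose first that $\log(c_n(r)/c_{n-1}(r))>s(r)$. Then $c_n(\rho)>c_{n-1}(\rho)$, so $n\le N(\rho)$ and $c_n(r)\le c_{N(\rho)}(r)$. By \eqref{eq:Lambda}, all such radii together contribute at most $\Lambda$.

The remaining steep radii satisfy $k_n/k_{n+1}>re^{s(r)}$. Put $r_0=\rho$, and $r_{i+1}=r_ie^{s(r_i)}$ as long as $r_i<1$. If such a radius $r$ lies in $[r_i,r_{i+1})$, then $k_n/k_{n+1}>r_{i+1}$. Let $n_i$ be the least index with this last property. The ratios $k_l/k_{l+1}$ are nondecreasing, so $c_l(r)$ decreases for $l\ge n_i$, and $c_{n(r)}(r)\le c_{n_i}(r)$. By \eqref{eq:Lambda}, each interval $[r_i,r_{i+1})$ contributes at most $\Lambda$.

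It remains to count the intervals. We have $T(r_{i+1})=T(r_i)+C_0q(r_i)^{1/2}$. By \eqref{eq:qT}, for large $C_0$ the numbers $t_i=cT(r_i)/2$ satisfy $t_{i+1}\ge e^{t_i}$. In view of \eqref{eq:T1}, only $O(\log^*\Lambda)$ of the $r_i$ are less than $1$.
\end{proof}

The reduction to the radial variable and the choice of the exponents $t_j$ in the next proof are taken from \cite[Section 2]{RW26}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(2)]
By duality we may take $1<p<2$. The sequence $(c_n(rs))_n$ is unimodal, so its total variation is at most $2\mu(rs)$. Summation by parts and the theorem of M.~Riesz give
\[
\|(P_\omega f)_r\|_{L^p(m)}\lesssim_p\mathcal Sg(r):=\int_0^1\mu(rs)g(s)\,\dd\dot\omega(s),\qquad g(s)=\|f_s\|_{L^p(m)}.
\]
Since $\mu(rs)\le\mu(r)$, \eqref{eq:Lambda} shows that $\mathcal S$ maps $L^1(\dot\omega)$ to $L^{1,\infty}(\dot\omega)$ with norm at most $\Lambda$. By the Marcinkiewicz theorem, it suffices to bound $\mathcal S$ on $L^2(\dot\omega)$ by an absolute constant.

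Let $\ell(t)=\log M(2t)$, a convex function. The unit vectors $u_t(r)=r^tM(2t)^{-1/2}$ of $L^2(\dot\omega)$ satisfy $\langle u_a,u_b\rangle=e^{-\delta(a,b)}$, where
\[
\delta(a,b)=\frac{\ell(a)+\ell(b)}2-\ell\Bigl(\frac{a+b}2\Bigr)=\frac12\int_a^b\min\{t-a,b-t\}\,\ell''(t)\,\dd t .
\]
As $t\to\infty$, $u_t\to0$ locally uniformly on $[0,1)$, and hence weakly. We can therefore choose $0=t_0<t_1<\cdots$ with $\delta(t_j,t_{j+1})=1$, and $t_j\to\infty$ by continuity. The integral formula gives $\delta(t_i,t_j)\ge j-i$ for $i<j$, so the Gram matrix of $(u_{t_j})$ has norm $O(1)$. On $[t_j,t_{j+1}]$, the chord of $\ell$ exceeds $\ell$ by at most $2$. Therefore
\[
\mu(rs)\le\sup_{t\ge0}(rs)^te^{-\ell(t)}\le e^2\sum_ju_{t_j}(r)u_{t_j}(s),
\]
and the $L^2$ bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(3)]
Assume that $\cN_\omega<\infty$, and note that $\cN_\omega\ge1$ because $P_\omega1=1$. By \eqref{eq:one-weight} and Proposition~\ref{prop:circle}, there is $W\ge1$ with $W\asymp\cN_\omega$ such that
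\[
\|z^l\|_{L^{1,\infty}_\omega}=\sup_{0<r<1}r^l\omega(\Omega_r)\le WM(2l),\qquad l\ge1 .
\]
(This testing inequality also appears in \cite[Section 5]{LW26}.) Let $n\ge2$. Using it with $l=n$ and with $l=\lceil n/2\rceil\le2n/3$, we get
\[
\omega(\{|z|^n>u\})\le W\min\{M(2n)u^{-1},\,M(n)u^{-2/3}\},\qquad0<u<1 .
\]
Integration in $u$ gives $M(n)\le3W\varepsilon^{1/3}M(n)+WM(2n)\log(1/\varepsilon)$ for $0<\varepsilon<1$. The choice $\varepsilon=(6W)^{-3}$ yields $M(n)\le6W\log(6W)M(2n)$.
\end{proof}

\section{Optimality of the estimates}\label{S:examples}

We finish the proof of Theorem~\ref{thm:sharp} by constructing three families of weights. The first is self-similar, and its mass lies on thin annuli whose gaps grow like a tower of exponentials.

\begin{proof}[Optimality of Theorem~\ref{thm:sharp}(1)]
Fix an integer $J\ge2$ and a large absolute constant $C_0$. Define
\[
\delta_1=C_0,\qquad\delta_{i+1}=\delta_ie^{(20J+i)\delta_i}\quad(1\le i\le J),\qquad w_i=\delta_1/\delta_i\quad(1\le i\le J+1).
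\]
Take an integer $B\ge\delta_J$ and put $N_i=(20J+i)B$ for $0\le i\le J+1$, so that $N_{J+1}\le1.1N_0$. For $1\le i\le J$ let $d_i=\delta_i/B\le1$, and set
\[
a=300d_J,\qquad x_1=-a,\qquad x_{i+1}=x_i+d_i,\qquad\Gamma=e^{2N_0a/3}=e^{4000J\delta_J}.
\]
Let $\pi_0$ be the measure on $\R$ that spreads the mass $w_i$ uniformly over $[x_i,x_i+1/N_0]$, for $1\le i\le J+1$. It is carried by $[-a,-0.99a]$, and its total mass lies in $[1,2]$. Hence $M_0(u)=\int e^{ux}\,\dd\pi_0(x)$ satisfies
\begin{equation}\label{eq:M0}
e^{-ua}\le M_0(u)\le2e^{-0.99ua},\qquad u\ge0 .
\end{equation}
Let $\pi_l$ be the image of $\pi_0$ under $x\mapsto2^{-l}x$. We define $\omega$ by letting $\dot\omega$ be the image of $\sum_{l\ge0}\Gamma^{-l}\pi_l$ under $x\mapsto e^x$. This is a radial weight with $\widehat\omega>0$, and
\[
M(u)=\sum_{l\ge0}\Gamma^{-l}M_0(2^{-l}u),\qquad\Gamma M(2u)=\Gamma M_0(2u)+M(u).
\]
In particular, $\Lambda_\omega\le\Gamma$.

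Let $N_0\le n\le N_{J+1}$, so that $e^{0.6na}\le\Gamma\le e^{2na/3}$. By \eqref{eq:M0}, each of the quantities
\[
\Gamma M_0(2n),\qquad\Gamma^{-1}M_0(n/2),\qquad\sum_{l\ge2}\Gamma^{-l}M_0(2^{-l}n)
\]
is at most $4e^{-na}\le4M_0(n)$. Therefore
\[
\Gamma M(2n)\asymp M_0(n)\asymp\sum_{i=1}^{J+1}w_ie^{nx_i}.
\]
In the last sum, the ratio of term $i+1$ to term $i$ is $e^{(n-N_i)d_i}$, and $Bd_i\ge1$. So for $N_{i-1}\le n\le N_i$ the sum is comparable to its $i$th term. With $r_i=e^{x_i}$ and $1\le i\le J$, it follows that
\begin{equation}\label{eq:plateau}
c_n(r_i)\asymp\frac\Gamma{w_i}\,e^{-(n-N_i)_+d_i},\qquad N_{i-1}\le n\le N_{i+1},
\end{equation}
with constants independent of $C_0$. In particular, there is a number $\lambda\asymp B\Gamma$ with $\lambda\le K(r_i)$ for all $1\le i\le J$.

Take $n=N_i+\lceil C_0/d_i\rceil\le N_{i+1}$. By \eqref{eq:plateau}, we can fix $C_0$ so large that $c_n(r_i)\le c_{N_i}(r_i)/e$. Log-concavity then gives $\tau_n(r_i)\ge1/(n-N_i)\gtrsim d_i$, while
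\[
c_n(r_i)\asymp\Gamma/w_i=\Gamma Bd_i/C_0\lesssim\lambda\tau_n(r_i).
\]
By Lemmas~\ref{lem:lower} and~\ref{lem:convex}, $\lambda I(K_r/\lambda)\gtrsim\Gamma/w_i$ for all $r\ge r_i$. The level $\lambda$ is the same for every $i$. Integrating against the $i$th component of $\pi_0$, which has mass $w_i$, and summing over $i$, we obtain
\[
\cN_\omega\asymp\|K_\omega\|_*\gtrsim J\Gamma .
\]
The numbers $u_i=4000J\delta_i$ satisfy $u_{i+1}\le u_ie^{u_i}\le\exp(\exp u_i)$, and $\Gamma=e^{u_J}$. Thus $\log^*\Gamma\lesssim J$, and
\[
\cN_\omega\gtrsim\Gamma\log^*\Gamma\ge\Lambda_\omega\log^*\Lambda_\omega .
\]
As $J\to\infty$ we have $\cN_\omega\to\infty$, and so $\Lambda_\omega\to\infty$ by the upper bound.
\end{proof}

\begin{proof}[Optimality of Theorem~\ref{thm:sharp}(2)]
By duality, let $1<p<2$. For $0<\varepsilon<1/2$, take $\omega=1+\varepsilon^{-4}\mathbf 1_{(0,\varepsilon)}$. Then $M(x)=\frac2{x+2}(1+\varepsilon^{x-2})$, so $\Lambda_\omega\asymp1/\varepsilon$. Testing on $f(z)=|z|^{p'-2}z$, where $p'=p/(p-1)$, gives Dostani\'c's lower bound \cite{Dos09}
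\[
\|P_\omega\|_{L^p_\omega\to L^p_\omega}\ge\frac{M(p)^{1/p}M(p')^{1/p'}}{M(2)}\gtrsim_p\varepsilon^{1-2/p}\asymp\Lambda_\omega^{2/p-1}.\qedhere
\]
\end{proof}

\begin{proof}[Optimality of Theorem~\ref{thm:sharp}(3)]
For $0<\varepsilon<1/2$, take $\omega(r)=1+\varepsilon^{-2}r^{-4}\mathbf 1_{(\varepsilon^2,\varepsilon)}(r)$. Then
\[
M(1)\asymp\varepsilon^{-4},\qquad M(2)\asymp\varepsilon^{-2}\log\frac1\varepsilon,\qquad0\le M(2n)-\frac1{n+1}\le\varepsilon^{2n-4}\quad(n\ge2).
\]
Hence $\|k_0+k_1z\|_{L^1_\omega}\lesssim\varepsilon^{-2}$ and $\sum_{n\ge2}|k_n-(n+1)|\lesssim1$. The second estimate gives
\[
|K_\omega(z)-k_0-k_1z|\lesssim\frac{|z|^2}{|1-z|^2}.
\]
The right-hand side has weak-$L^1$ quasi-norm $O(1)$ with respect to $\dd A$, and $O(\varepsilon^{-2})$ with respect to $(\omega-1)\,\dd A$. By \eqref{eq:one-weight}, $\cN_\omega\lesssim\varepsilon^{-2}$. Consequently
\[
\Lambda_\omega\ge\frac{\omega_3}{\omega_5}=\frac{M(2)}{M(4)}\asymp\varepsilon^{-2}\log\frac1\varepsilon\gtrsim\cN_\omega\log(e\cN_\omega),
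\]
and letting $\varepsilon\to0$ finishes the proof of Theorem~\ref{thm:sharp}.
\end{proof}

\end{document}
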